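\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\diamond$\bigskip}

\def\HH{\mathsf H}
\def\Ext{\mathsf{Ext}}
\def\Hom{\mathsf{Hom}}
\def\Der{\mathsf{Der}}
\def\dim{\mathsf{dim}}

\begin{document}
\sf

\title{Counting derivations when adding arrows\\ to a bound quiver algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Cibils, Lanzilotta, Marcos, Schroll and Solotar for the dimension of the first Hochschild cohomology of a bound quiver algebra to which arrows are added. The proof counts derivations before dividing by the inner ones, and uses no relative homological algebra. The same argument shows that the first Hochschild homology is unchanged.
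\end{abstract}

\section{\sf Introduction}

Let $\Lambda$ be an algebra over a field $k$ and let $X$ be a $\Lambda$-bimodule. The Hochschild cohomology spaces $\HH^0(\Lambda,X)$ and $\HH^1(\Lambda,X)$ are the kernel and the cokernel of one linear map, namely
\begin{equation}\label{inner}
X\longrightarrow \Der(\Lambda,X),\qquad x\longmapsto (u\mapsto ux-xu),
\end{equation}
where $\Der(\Lambda,X)$ is the space of $k$-derivations. For $X=\Lambda$ they are the center $Z\Lambda$ and $\HH\HH^1(\Lambda)$. Formulas for the dimension of the latter have been found for several classes of bound quiver algebras, among others by D. Happel \cite{HAPPEL}, C. Cibils \cite{CIBILS}, and J. A. de la Pe\~na and M. Saor\'\i n \cite{PS}.

Let $B=kQ/I$ be a bound quiver algebra, and let $B_F$ be obtained by adding a finite set $F$ of arrows to $Q$, with no further relations. When $B_F$ is finite dimensional, C. Cibils, M. Lanzilotta, E. N. Marcos, S. Schroll and A. Solotar computed $\dim_k\HH\HH^1(B_F)-\dim_k\HH\HH^1(B)$ in \cite[Theorem 4.2]{CLMSS}. They place $\HH\HH^1(B_F)$ in a short exact sequence whose first term is the relative cohomology $\HH^1(B_F|B,B_F)$ of G. Hochschild \cite{HOCHSCHILD}. To compute this term they present $B_F$ as a tensor algebra over $B$, and use the relative projective resolution constructed in \cite{CLMS} by means of an explicit contracting homotopy. They also point out a second route, through the Jacobi--Zariski sequence of A. Kaygun \cite{KAYGUN}, which needs the same resolution. The relative cohomology in degree one has since been studied by J. Lindell and L. Rubio y Degrassi \cite{LR}.

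In this paper we prove the same formula under the same hypotheses, see Theorem \ref{main}, without relative cohomology, tensor algebras over $B$ or their resolution. The idea is to compute $\dim_k\HH^1-\dim_k\HH^0$ instead of $\dim_k\HH^1$. By (\ref{inner}) this number equals $\dim_k\Der(\Lambda,X)-\dim_kX$, so inner derivations never have to be compared. Since no relation involves a new arrow $a$, that arrow contributes exactly $\dim_kt(a)Xs(a)$ free parameters to a derivation. The formula follows by decomposing $X=B_F$ as a $B$-bimodule.

The tools are classical, and what we contribute is the shorter route. The effect of adjoining generators on derivations was studied in general by G. M. Bergman and W. Dicks \cite{BD}. That derivations extend from $B$ to $B_F$ is shown in \cite[Theorem 3.6]{CLMSS} by a Leibniz formula. For a path algebra, the count of Corollary \ref{count} is known, see \cite{CIBILS} and \cite[Section 4]{TAU}. Lemmas \ref{decomposition} and \ref{ext} appear in \cite{CLMS,CLMSS}, and the second is a case of \cite[p.~170, Corollary 4.4]{CE}. We prove both lemmas here, so that no result of these works is assumed.

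In the last section we apply the argument to the dual of $B_F$, and recover the isomorphism $\HH\HH_1(B)\simeq\HH\HH_1(B_F)$ of \cite[Theorem 5.5]{CLMSS}.

Throughout, $k$ is an arbitrary field and $\otimes=\otimes_k$. We write $V'$ for the dual of a vector space $V$, and $mV$ for the direct sum of $m$ copies of $V$.

\section{\sf Adding new arrows}

We keep the notation of \cite{CLMSS}. Let $Q$ be a finite quiver with vertex set $Q_0$ and source and target maps $s$ and $t$. Paths are composed from right to left, so $a=t(a)\,a\,s(a)$ for an arrow $a$. We fix an admissible ideal $I$ of $kQ$ and put $B=kQ/I$. Adding to $Q$ a finite set $F$ of \emph{new arrows} between its vertices gives a quiver $Q_F$, and
$$B_F=kQ_F/J,\quad\mbox{where $J$ is the ideal of $kQ_F$ generated by $I$.}$$

A nonempty sequence $\gamma=(a_n,\dots,a_1)$ of new arrows is a \emph{relative path} if the number
$$\dim_k\gamma=\prod_{i=1}^{n-1}\dim_k s(a_{i+1})Bt(a_i)$$
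is not zero, the empty product being $1$. Its source is $s(\gamma)=s(a_1)$ and its target is $t(\gamma)=t(a_n)$. It is a \emph{relative cycle} if moreover $s(\gamma)Bt(\gamma)\neq0$. We write $R_*$ for the set of relative paths.

\begin{lemm}\label{decomposition}
The algebra $B$ is a subalgebra of $B_F$, and as $B$-bimodules
$$B_F\ \simeq\ B\ \oplus\ \bigoplus_{\gamma\in R_*}\dim_k\gamma\ \big(Bt(\gamma)\otimes s(\gamma)B\big).$$
\end{lemm}
\begin{proof}
Sort the paths of $Q_F$ by the sequence $(a_n,\dots,a_1)$ of new arrows which they traverse, and cut each path at these arrows. This exhibits the $kQ$-bimodule $kQ_F$ as the direct sum of $kQ$ and of the spaces
$$kQ\,t(a_n)\ \otimes\ s(a_n)\,kQ\,t(a_{n-1})\ \otimes\cdots\otimes\ s(a_1)\,kQ,$$
one for each nonempty sequence. The ideal $J$ is spanned by the products $prq$, with $r\in I$ and $p,q$ paths of $Q_F$. The arrows of $Q$ next to $r$ can be absorbed into $r$. Hence $J$ is the sum of $I\subset kQ$ and of the subspaces obtained by replacing $kQ$ with $I$ in one factor of one of these tensor products. Therefore $B_F$ is the direct sum of $B$ and of the spaces
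$$Bt(a_n)\ \otimes\ s(a_n)Bt(a_{n-1})\ \otimes\cdots\otimes\ s(a_1)B.$$
Here $B$ acts on the two outer factors only. The tensor product of the inner factors has dimension $\dim_k\gamma$ if the sequence is a relative path $\gamma$, and is zero otherwise.
\end{proof}

If $a_i=a_j$ with $i<j$ in a relative path, then $(a_{j-1},\dots,a_i)$ is a relative cycle. So in the absence of relative cycles $R_*$ is finite and $B_F$ is finite dimensional. For $x,y\in Q_0$ the lemma then gives
\begin{equation}\label{corner}
\dim_k yB_Fx=\dim_k yBx+\sum_{\gamma\in R_*}\big(\dim_k yBt(\gamma)\big)\big(\dim_k\gamma\big)\big(\dim_k s(\gamma)Bx\big).
\end{equation}

\section{\sf Short exact sequence of derivations}

In this section we compare the derivations of $B_F$ with those of $B$.

\begin{prop}\label{derivations}
For every $B_F$-bimodule $X$, restriction to $B$ gives an exact sequence
$$0\to\bigoplus_{a\in F}t(a)Xs(a)\to\Der(B_F,X)\to\Der(B,X)\to0.$$
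\end{prop}
\begin{proof}
Let $C=B_F\oplus X$ be the algebra in which $X$ is an ideal of square zero. A linear map $\varphi$ from $B$ or $B_F$ to $X$ is a derivation if and only if $u\mapsto u+\varphi(u)$ is an algebra morphism to $C$.

Let $\varphi\in\Der(B,X)$, let $\theta:B\to C$ be the corresponding morphism, and choose any $x_a\in t(a)Xs(a)$ for $a\in F$. By the universal property of path algebras, the composite $kQ\to B\to C$ extends to a morphism $kQ_F\to C$ with
$$a\longmapsto\theta(t(a))\,(a+x_a)\,\theta(s(a))\qquad\mbox{for }a\in F.$$
It vanishes on $I$, so it induces a morphism $B_F\to C$. Modulo $X$ this morphism fixes all vertices and arrows. Hence it has the form $u\mapsto u+\psi(u)$, where $\psi$ is a derivation extending $\varphi$. Thus restriction is surjective.

For $\varphi=0$ the construction gives a derivation with $\psi|_B=0$ and $\psi(a)=x_a$. Conversely, a derivation $\psi$ which vanishes on $B$ is determined by its values on $F$, and $\psi(a)=\psi(t(a)\,a\,s(a))=t(a)\psi(a)s(a)$. This identifies the kernel.
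\end{proof}

For a finite dimensional algebra $\Lambda$ and a finite dimensional $\Lambda$-bimodule $X$, put
$$\chi(\Lambda,X)=\dim_k\HH^1(\Lambda,X)-\dim_k\HH^0(\Lambda,X).$$
This number is additive on direct sums of bimodules.

\begin{coro}\label{count}
If there are no relative cycles and $X$ is a finite dimensional $B_F$-bimodule, then
$$\chi(B_F,X)=\chi(B,X)+\sum_{a\in F}\dim_k t(a)Xs(a).$$
\end{coro}
\begin{proof}
The rank theorem for the map (\ref{inner}) gives $\chi(\Lambda,X)=\dim_k\Der(\Lambda,X)-\dim_kX$. Now take dimensions in Proposition \ref{derivations}.
\end{proof}

\section{\sf First Hochschild cohomology}

From now on there are no relative cycles. For $x\in Q_0$, let $P_x=Bx$ and $I_x=(xB)'$ be the indecomposable projective and injective left $B$-modules at $x$.

\begin{defi}{\rm\cite{CLMSS}}
The \emph{extended relative paths} $\omega$ from a vertex $x$ to a vertex $y$ are the pair $(y,x)$ and the triples $(y,\gamma,x)$ with $\gamma\in R_*$, subject to the condition that the corresponding number
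\begin{align*}
\dim_k(y,x)&=\dim_k yBx,\\
\dim_k(y,\gamma,x)&=\big(\dim_k yBt(\gamma)\big)\big(\dim_k\gamma\big)\big(\dim_k s(\gamma)Bx\big)
\end{align*}
is not zero. The set $F/\!/W_*$ consists of the pairs $(a,\omega)$ where $a\in F$ and $\omega$ is an extended relative path from $s(a)$ to $t(a)$.
\end{defi}

The numbers $\dim_k\omega$ are precisely the nonzero terms on the right of (\ref{corner}). Hence
\begin{equation}\label{parallel}
\sum_{a\in F}\dim_k t(a)B_Fs(a)=\sum_{(a,\omega)\in F/\!/W_*}\dim_k\omega.
\end{equation}

\begin{theo}\label{main}{\rm\cite[Theorem 4.2]{CLMSS}}
If the new arrows $F$ create no relative cycles over the bound quiver algebra $B$, then $\Delta=\dim_k\HH\HH^1(B_F)-\dim_k\HH\HH^1(B)$ is given by
\begin{align*}
\Delta=\ &\dim_kZB_F-\dim_kZB+\sum_{(a,\omega)\in F/\!/W_*}\dim_k\omega\\
&+\sum_{\gamma\in R_*}\dim_k\gamma\,\Big(\dim_k\Ext^1_B(I_{s(\gamma)},P_{t(\gamma)})-\dim_k\Hom_B(I_{s(\gamma)},P_{t(\gamma)})\Big).
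\end{align*}
\end{theo}

We illustrate the statement first.

\begin{exam}
Let $Q$ have two vertices $e,f$ and $m\geq1$ arrows from $e$ to $f$, let $B=kQ$, and add one more arrow $a$ from $e$ to $f$. Both centers are $k$, the only relative path is $(a)$, and the first sum is $m+1$. The modules $I_e$ and $P_f$ are the two simple modules, so $\Hom_B(I_e,P_f)=0$ and $\dim_k\Ext^1_B(I_e,P_f)=m$. Thus $\Delta=2m+1$, in agreement with the known value $\dim_k\HH\HH^1(kQ)=m^2-1$.
\end{exam}

The second sum in the theorem comes from the following standard fact.

\begin{lemm}\label{ext}
For $e,f\in Q_0$ we have
$$\chi(B,Bf\otimes eB)=\dim_k\Ext^1_B(I_e,P_f)-\dim_k\Hom_B(I_e,P_f).$$
\end{lemm}
\begin{proof}
The map $p\otimes q\mapsto(\xi\mapsto\xi(q)p)$ is an isomorphism of $B$-bimodules from $Bf\otimes eB$ to $\Hom_k(I_e,P_f)$. Applying $\Hom_B(-,P_f)$ to the bar resolution $B\otimes B^{\otimes n}\otimes I_e$ of the module $I_e$ gives $\Hom_k(B^{\otimes n},\Hom_k(I_e,P_f))$, with the Hochschild differential. Hence $\HH^n(B,Bf\otimes eB)\simeq\Ext^n_B(I_e,P_f)$. Take $n=0$ and $n=1$.
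\end{proof}

We can now prove Theorem \ref{main}.

\medskip
\begin{proof}
Apply Corollary \ref{count} to $X=B_F$, and then use (\ref{parallel}) and Lemma \ref{decomposition}:
\begin{align*}
\chi(B_F,B_F)&=\chi(B,B_F)+\sum_{a\in F}\dim_k t(a)B_Fs(a)\\
&=\chi(B,B)+\sum_{\gamma\in R_*}\dim_k\gamma\ \chi\big(B,Bt(\gamma)\otimes s(\gamma)B\big)+\sum_{(a,\omega)\in F/\!/W_*}\dim_k\omega.
\end{align*}
Since $\chi(\Lambda,\Lambda)=\dim_k\HH\HH^1(\Lambda)-\dim_kZ\Lambda$, Lemma \ref{ext} turns this into the stated formula.
\end{proof}

\section{\sf First Hochschild homology}

For the dual bimodule of $B_F$, the kernel in Proposition \ref{derivations} vanishes. This gives the result in homology.

\begin{theo}{\rm\cite[Theorem 5.5]{CLMSS}}
If there are no relative cycles, the inclusion $B\subset B_F$ induces an isomorphism $\HH\HH_1(B)\simeq\HH\HH_1(B_F)$.
\end{theo}
\begin{proof}
Let $a\in F$, and take $y=s(a)$ and $x=t(a)$ in (\ref{corner}). If the first term on the right were nonzero, $(a)$ would be a relative cycle. If the term indexed by $\gamma=(a_n,\dots,a_1)$ were nonzero, $(a,a_n,\dots,a_1)$ would be one. So $s(a)B_Ft(a)=0$.

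For $X=(B_F)'$ it follows that $t(a)Xs(a)\simeq(s(a)B_Ft(a))'=0$. By Proposition \ref{derivations}, restriction $\Der(B_F,X)\to\Der(B,X)$ is bijective. It maps the inner derivations onto the inner derivations, so $\HH^1(B_F,X)\to\HH^1(B,X)$ is bijective as well. The Hochschild cochain complex with coefficients in $(B_F)'$ is the dual of the chain complex with coefficients in $B_F$. Hence $\HH_1(B,B_F)\to\HH\HH_1(B_F)$ is an isomorphism.

Finally, by Lemma \ref{decomposition} the $B$-bimodule $B_F$ is the direct sum of $B$ and a projective bimodule. Therefore $\HH\HH_1(B)\to\HH_1(B,B_F)$ is an isomorphism too.
\end{proof}

\end{document}
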